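# Relaxation and its interaction threshold for a weakly interacting Bose gas oscillating in a disordered trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsueh, Tsubota and Wu found numerically that an oscillating condensate in a disordered trap relaxes when its healing length exceeds the correlation length of the disorder. We prove relaxation for their Gross–Pitaevskii model in a limit of large amplitude, weak disorder and weak but non-negligible interaction. For a typical single realization, the phase-space distribution follows an explicit law with increasing entropy, the dipole oscillation has a Gaussian envelope, and the kinetic and trap energies equalize. The condensate fraction obeys a closed nonlinear equation. It decays for every ratio $\kappa$ of interaction to level broadening, with a half-life $\exp[(\frac12+o(1))\kappa^2]$ as $\kappa\to\infty$. We determine, up to a constant factor, the coupling above which the damping stops. The relaxed populations are not Rayleigh–Jeans.

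**Keywords:** Thermalization · Disorder · Dipole oscillation · Gross–Pitaevskii equation

## 1 Introduction

How a reversible wave equation drives an isolated system towards a stationary state is a basic question of statistical mechanics. A condensate oscillating in a disordered trap [1] is a convenient test, because without disorder its centre of mass oscillates forever. Simulations of the Gross–Pitaevskii (GP) equation show relaxation both when the healing length $\xi$ is shorter than the disorder correlation length $\sigma$ [2] and when it is longer [3]. In Ref. [3] the evidence consists of the virial relation, a saturating entropy and a Rayleigh–Jeans fit, for one set of parameters.

Analytical work on the damping has used hydrodynamic or linear-response approximations [4–6]. The closest result is that of Pezzé, Hambrecht and Sanchez-Palencia [7], who explained the damping of an *ideal* Fermi gas by first-order random shifts of the oscillator levels. We take that mechanism from them. The period-averaged interaction used below is the resonant system of Refs. [8,9]. The slowing of dephasing by a collective frequency shift is known in linear spin ensembles as cavity protection [10]. We know of no earlier proof of relaxation for the interacting trapped gas.

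In this paper we give such a proof for $\xi>\sigma$. The interaction is treated nonperturbatively relative to the disorder, and it changes the level populations at order one. We obtain the damping law, the relaxed state and the threshold beyond which the damping fails.

## 2 Theoretical Approach

In oscillator units the model of Ref. [3] is
$$
i\partial_t\psi=(H_0+V+g|\psi|^2)\psi,\qquad H_0=\tfrac12(-\partial_z^2+z^2),\qquad \psi(0)=e^{ivz}\varphi_g. \tag{1}
$$
Here $g\ge0$, and $\varphi_g$ is the positive normalized ground state without disorder. The potential $V$ is a centred Gaussian field with covariance $V_0^2e^{-2\Delta z^2/\sigma^2}$. Its power spectrum is $De^{-\sigma^2q^2/8}$, with $D=\sqrt{\pi/2}\,V_0^2\sigma$. Almost surely $V$ is smooth and grows sublinearly, so (1) has a global solution in the domain of $H_0$ by standard theory [11].

Put
$$
N=\frac{v^2}{2},\quad L=\ln v,\quad \varepsilon=\frac1\pi\sqrt{\frac Dv},\quad \Lambda=\varepsilon\sqrt L,\quad \kappa=\frac{g}{\sqrt{2\pi}\,\Lambda},\quad s=\Lambda t .
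$$
We shall see that $\Lambda$ is the spread of the random shifts of the occupied levels. Thus $\kappa$ compares the interaction shift with the level broadening. Fix $b,c_0>0$ and let $v\to\infty$ with
$$
\sigma=b/v,\qquad 0<\varepsilon\le v^{-c_0},\qquad 0\le\kappa\le L^{1/3},\qquad 0\le s\le S:=L^{3/5}. \tag{2}
$$
Then $\xi\to1\gg\sigma$. Constants $C,c>0$ do not depend on $v$, and "w.h.p." means with probability tending to one. Unmarked norms are $L^2$ or operator norms.

Let $h_n$ be the Hermite functions, $\hat a$ the annihilation operator and $\hat n=\hat a^\dagger\hat a$. The coherent state $\phi=e^{ivz}h_0$ has coefficients $i^n\sqrt{p_n}$, where $p_n$ is the Poisson law of mean $N$. Write $V_{nm}=\int Vh_nh_m$, $\bar V=\sum p_nV_{nn}$ and $I=\{n:|n-N|\le N/2\}$. Define the diagonal operator $\hat x$ by
$$
x_n=(V_{nn}-\bar V)/\Lambda\quad(n\in I),\qquad x_n=0\quad(n\notin I).
$$

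We describe the gas by its Husimi measure $Q_t=\pi^{-1}|\langle\gamma|\psi(t)\rangle|^2d^2\gamma$. The coherent states are labelled by $\gamma=(z+ik)/\sqrt2$, with $z=v\rho\sin\vartheta$ and $k=v\rho\cos\vartheta$. The clean orbit is $\rho=1$, $\vartheta=t$. By the condensate fraction we mean $n_0(t)=\max_\gamma|\langle\gamma|\psi(t)\rangle|^2$, the largest occupation of any displaced oscillator ground state.

Let $\mathsf M$ denote the average over a standard normal variable $x$. For a function $\alpha(s)$ put $F=|\alpha|^2\alpha$ and
$$
A_s(x)=1-i\kappa\int_0^se^{is'x}F(s')\,ds',
$$
$$
\tilde\alpha(s)=\mathsf M[e^{-isx}A_s]=e^{-s^2/2}-i\kappa\int_0^se^{-(s-s')^2/2}F(s')\,ds'. \tag{3}
$$
We call $\alpha=\tilde\alpha$ the *depletion equation* and denote its solution by $a(s)$. Finally, let $\mathcal P_\tau$ be the probability law on the circle with Fourier coefficients $e^{-\Gamma_j\tau^2}$, where
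$$
\Gamma_j=\int_0^{\pi/2}\frac{1-\cos2j\theta}{\sin\theta}\,e^{-\frac12b^2\sin^2\theta}\,d\theta. \tag{4}
$$
It is the law at time $\tau^2$ of a symmetric Lévy process with jumps $\pm2\theta$.

## 3 Results and Discussions

All statements assume (2). Limits of random quantities are in probability.

**Theorem 1 (relaxation).** *Let $\kappa^2\le\frac1{10}\ln L$, and take times $t$ with $\varepsilon t\to\tau<\infty$. Under $Q_t$ we have $\rho\to1$, and the law of $\vartheta-t$ converges weakly to $\mathcal P_\tau$. Moreover,*
$$
\frac{\langle z\rangle}v=e^{-\Gamma_1\tau^2}\sin t+o(1),\qquad
\frac{E_{\rm kin,\,pot}}N=\frac{1\pm e^{-\Gamma_2\tau^2}\cos2t}2+o(1). \tag{5}
$$
*If $\tau>0$, then $n_0(t)\to0$. The entropy of $\mathcal P_\tau$ is nondecreasing in $\tau$ and tends to its maximum $\ln2\pi$.*

**Theorem 2 (depletion).** *For every $\kappa\ge0$, the depletion equation has a global solution, and it decays at least exponentially. The first time $s_{1/2}$ at which $|a|^2=\frac12$ satisfies*
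$$
\ln s_{1/2}=\big(\tfrac12+o(1)\big)\kappa^2\qquad(\kappa\to\infty).
$$
*Fix $\kappa$ and form $A_s$ from $a$. Then, uniformly in $s\le S$,*
$$
n_0(t)-|a(s)|^2\to0,\qquad
\big\|\psi(t)-e^{-it(H_0+\bar V)}e^{-is\hat x}A_s(\hat x)\phi\big\|\to0. \tag{6}
$$
*Also $\mathsf M|A_\infty|^2=1$ and $\mathsf M[x|A_\infty|^2]=\kappa/2$.*

**Theorem 3 (threshold).** *Let $\sqrt{\ln L}\le\kappa\le L^{1/3}$. Then w.h.p., for all $t\le L^{1/10}/\varepsilon$,*
$$
\frac{\langle z\rangle^2+\langle k\rangle^2}{v^2}\ \ge\ 1-C\left(\frac{\sqrt{\ln L}}{\kappa}\right)^{1/2}.
$$

Within the range (2), Theorems 1 and 3 locate the end of relaxation on the time scale $1/\varepsilon$ at
$$
g_c\asymp\sqrt{(D/v)\,\ln v\,\ln\ln v}.
$$

Below this threshold, (5) gives both the energy exchange and the virial relation reported in Ref. [3]. As $b\to0$ one has $\Gamma_1\to2$ and $\Gamma_2\to8/3$, so the dipole envelope becomes $\exp[-2Dt^2/(\pi^2v)]$. The orbit-averaged Boltzmann equation with the Born backscattering rate would give $e^{-2\pi\varepsilon^2\Gamma_jt}$ in place of $e^{-\varepsilon^2\Gamma_jt^2}$. The two agree at one period. At later times the waves scattered on successive passages add coherently.

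By (6), the interaction changes the population of level $n$ from $p_n$ to $p_n|A_\infty(x_n)|^2$. The last identity of Theorem 2 says that the initial interaction energy $\Lambda\kappa/2$ ends up in the random level shifts.

The relaxed state is not thermal. As $\tau\to\infty$, the limiting momentum density becomes $1/(\pi\sqrt{v^2-k^2})$, which increases with $|k|$. A Rayleigh–Jeans occupation $T/(k^2+\mu)$ decreases with $|k|$, whatever the temperature and cutoff. Constant energies and the virial relation therefore do not imply thermalization.

We now derive these results.

### 3.1 Statistics of the level shifts

Let $I_0=\{n:|n-N|\le v^{3/2}\}$. The other levels have Poisson weight $O(e^{-cv})$, and the variances of the $x_n$ are polynomially bounded in $v$. We therefore omit these levels from sums weighted by $p_n$. Write $\langle j\rangle=1+|j|$ and $\lambda_n=\ln(2+|n-N|/v)$.

**Lemma 1.** *For all $n$, $\|h_n\|_4^4\le C(n+1)^{-1/2}\ln(n+2)$. For $n,m\in I_0$,*
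$$
\mathsf c_{nm}:={\rm Cov}(x_n,x_m)=L^{-1}\Big[\ln\frac v{\langle n-m\rangle}+O(\lambda_n+\lambda_m)\Big]. \tag{7}
$$
*Fix $j\ge1$ and put $y_n=\sqrt L\,(x_{n+j}-x_n)$. Uniformly on $I_0$,*
$$
{\rm Var}\,y_n\to2\Gamma_j,\qquad {\rm Cov}(x_n,y_m)=O(L^{-1/2}),\qquad \sum_{m\in I_0}{\rm Cov}(y_n,y_m)^2\le C. \tag{8}
$$

*Proof.* Let $\beta_l=4^{-l}\binom{2l}l=(\pi l)^{-1/2}(1+O(1/l))$, with $\beta_l=0$ for $l<0$. Mehler's formula gives
$$
\sum_{n,m}u^nw^m\int h_n^2h_m^2=\big[2\pi(1-u)(1-w)(1-uw)\big]^{-1/2}.
$$
Hence for white noise the covariance of $V_{nn}$ and $V_{mm}$ is
$$
K^0_{nm}=D\int h_n^2h_m^2=\frac D{\sqrt{2\pi}}\sum_l\beta_l\beta_{n-l}\beta_{m-l}. \tag{9}
$$
Take $n\le m\le2n$. The terms $l<n/2$ sum to $O(n^{-1/2})$. In the others, $\beta_l=\beta_n(1+O((n-l)/n))$. The sum is therefore $\pi^{-1}\beta_n[\ln(n/\langle n-m\rangle)+O(1)]$. This proves the $L^4$ bound.

The Fourier transform of $h_n^2$ is $\ell_n(q^2/2)$, where the $\ell_n(u)$ are the orthonormal Laguerre functions. The true covariance is thus
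$$
K_{nm}=K^0_{nm}-\pi\varepsilon^2\langle\ell_n,G(u/N)\ell_m\rangle,\qquad G(w)=\frac{1-e^{-b^2w/8}}{\sqrt w}. \tag{10}
$$
Since $G$ is bounded, $K_{nm}=\varepsilon^2[\ln(N/\langle n-m\rangle)+O(1)]$ on $I_0$. Jensen's inequality and $p_l\le C/v$ give $\sum_lp_l\ln\langle n-l\rangle=L+O(\lambda_n)$. These two facts imply (7) and the middle estimate in (8).

Put $d_i=\beta_{i+j}-\beta_i=O(\langle i\rangle^{-3/2})$. The white-noise part of ${\rm Cov}(y_n,y_m)$ is
$$
\frac{\pi^2v}{\sqrt{2\pi}}\sum_l\beta_ld_{n-l}d_{m-l}=O(\langle n-m\rangle^{-3/2}+v^{-4}).
$$
Bessel's inequality bounds the square sum over $m$ of the correction (10). This proves the last estimate in (8).

For $n=m$ the white-noise part tends to $\pi\sum d_i^2$. By Parseval's identity and $\sum\beta_lu^l=(1-u)^{-1/2}$, this equals $2\Gamma_j|_{b=0}$. For the correction, use
$$
u\ell_n=(2n+1)\ell_n-(n+1)\ell_{n+1}-n\ell_{n-1}.
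$$
Near $n=N$, multiplication by $u/N$ becomes the convolution with symbol $4\sin^2(\theta/2)$. The spectral measure of $u/N$ in the state $\ell_{n+j}-\ell_n$ thus converges in moments to a compactly supported measure, and hence weakly. The correction tends to $-\int_0^\pi G(4\sin^2\frac\theta2)|1-e^{ij\theta}|^2d\theta$. Adding the two parts gives $2\Gamma_j$. ∎

### 3.2 The averaged interaction

For $f\in L^2$ write $f^t=e^{-itH_0}f$, and define
$$
\|f\|_*^4=\frac1{\sqrt{2\pi}}\int_0^{2\pi}\|f^t\|_4^4\,dt,\qquad
\mathcal T(f_1,f_2,f_3)=\frac1{\sqrt{2\pi}}\int_0^{2\pi}e^{itH_0}\big(f_1^t\,\overline{f_2^t}\,f_3^t\big)\,dt.
$$
We abbreviate $\mathcal T(f)=\mathcal T(f,f,f)$.

For two particles let $\hat a_\pm=(\hat a_1\pm\hat a_2)/\sqrt2$, and let $\Pi_l$ project on $\hat n_-=l$. A contact interaction evaluates the relative wave function at zero. Since $h_{2l}(0)^2=\beta_l/\sqrt\pi$ and $h_{2l+1}(0)=0$, the time average gives
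$$
\langle h,\mathcal T(f_1,f_2,f_3)\rangle=\langle h\otimes f_2,\,B\,f_1\otimes f_3\rangle,\qquad
B=\sum_l\beta_l\Pi_{2l}=\frac1\pi\int_0^\pi(\cos\theta)^{\hat n_-}d\theta. \tag{11}
$$
We have $0\le B\le1$, and $B$ fixes $|\gamma\rangle\otimes|\gamma\rangle$. Together with Hölder's inequality, this gives
$$
|\langle\gamma|f\rangle|\le\|f\|_*\le\|f\|,\qquad
|\langle h,\mathcal T(f_1,f_2,f_3)\rangle|\le\|h\|_*\prod_i\|f_i\|_*,\qquad \mathcal T(\phi)=\phi. \tag{12}
$$

From now on $f(s)$ denotes the solution of
$$
i\partial_sf=\hat xf+\kappa\mathcal T(f),\qquad f(0)=\phi. \tag{13}
$$
Because $B$ is bounded and commutes with $\hat n_1+\hat n_2$, the solution is global and stays in the domain of every power of $\hat n$. It conserves $\|f\|=1$, $\langle f,\hat nf\rangle=N$ and the energy $\langle f,\hat xf\rangle+\frac\kappa2\|f\|_*^4$.

We also need
$$
\|(\hat n-N)f(s)\|^2\le N(1+C\kappa s). \tag{14}
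$$
To prove it, put $\Phi=f\otimes f$. Then
$$
\big|\partial_s\langle f,\hat n^2f\rangle\big|=\tfrac\kappa2\big|\langle\Phi,[\hat n_1^2+\hat n_2^2,B]\Phi\rangle\big|.
$$
Since $\hat n_1-\hat n_2=\hat a_+^\dagger\hat a_-+{\rm h.c.}$, only the part $\frac12(\hat a_+^{\dagger2}\hat a_-^2+{\rm h.c.})$ fails to commute with $B$. The identity $\beta_{l-1}-\beta_l=\beta_{l-1}/(2l)$ gives $\|[\hat a_-^2,B]\|\le1$. The derivative is therefore at most $C\kappa\langle\Phi,(\hat n_++2)\Phi\rangle\le C\kappa N$.

### 3.3 Reduction of the GP equation

**Lemma 2.** *W.h.p., $\|\hat x\|\le CL^{3/2}$ and, for all $s\le S$,*
$$
\langle\psi,H_0\psi\rangle=N(1+o(1)),\qquad \|\psi(t)-e^{-it(H_0+\bar V)}f(s)\|\le v^{-c}.
$$

*Proof. Step 1: matrix elements.* We use a local subordination bound, as in Ref. [12]. Put $\omega_n=D^{1/4}(n+1)^{-1/8}\ln(n+v)$ and $\eta=\varepsilon L^6$. We have ${\rm Var}\,V_{nm}\le D\|h_nh_m\|^2$. Lemma 1, Gaussian tails and a union bound then give $|V_{nm}|\le\omega_n\omega_m$ for all $n,m$, w.h.p. For $n\in I$ and large $v$, direct summation gives
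$$
\omega_n^2\le C\varepsilon L^2,\qquad
\sum_{m\ne n}\frac{\omega_m^2\ln^2(|m-n|+2)}{|m-n|}\le\eta,\qquad
\sum_m\frac{\omega_m^2}{m+N}\le\eta. \tag{15}
$$
The first estimate bounds $\hat x$. The last gives the form bound $\pm V\le\eta(H_0+N)$. Note also that $g\le\eta$. Energy conservation and $\|\psi\|_4^4\le\|\psi\|_\infty^2\le\|\partial_z\psi\|$ now yield $\langle H_0\rangle=N(1+o(1))$ and $\|\psi\|_\infty^2\le Cv$.

*Step 2: eigenfunctions.* Let $H=H_0+V$, and suppose $Hu=Eu$ with $E\in[n,n+1]$, $n\in I$. Let $u(m)$ be the Hermite coefficients of $u$, and put $\Sigma=\sum\omega_m|u(m)|<\infty$. The eigenvalue equation gives $|u(m)|\le2\omega_m\Sigma/|m-n|$ for $m\ne n$. By (15), $\Sigma\le2\omega_n|u(n)|$. Hence
$$
|u(m)|\le\frac{4\omega_m\omega_n}{|m-n|}|u(n)|,\qquad |E-n-\tfrac12-V_{nn}|\le C\eta^2. \tag{16}
$$
The same argument applies to $H_0+\theta V$ for $0\le\theta\le1$, so no eigenvalue crosses an endpoint of $[n,n+1]$. By continuity, $H$ has exactly one eigenvalue there. Let $u_n$ be its normalized eigenfunction, with $u_n(n)>0$.

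Define $Uh_n=u_n$ for $n\in I$, and write $U=1+\sum_jW_j$, where $W_j$ shifts the level index by $j$. Apply Cauchy–Schwarz in $j$ with weights $\langle j\rangle\ln^2(|j|+2)$. By (15) and (16), $\sum_j\|W_jh\|\le C\eta\|h\|$.

Mehler's formula and Ref. [13] give the Strichartz estimate $\|e^{-itH_0}h\|_{L^4(J;L^\infty)}\le C\|h\|$ on any interval $J$ of length $2\pi$. Since $W_je^{-itH_0}=e^{ijt}e^{-itH_0}W_j$, we obtain
$$
\|U-1\|\le C\eta,\qquad \|Ue^{-itH_0}h\|_{L^2(J;L^\infty)}\le C_1\|h\|. \tag{17}
$$

*Step 3: a priori bounds.* Let $P$ project on the span of the $u_n$, and write
$$
\psi=e^{-it\bar V}Ue^{-itH_0}\tilde f+\psi^\perp,\qquad \psi^\perp=(1-P)\psi.
$$
Assume that $\|\psi\|_{L^2(J;L^\infty)}\le2C_1$ on each period up to the current time. Since $gt\le CL^{14/15}$, this implies $g\int\|\psi\|_\infty^2dt=o(L)$.

The function $\chi=(i\partial_t-N)\psi$ solves the linearized equation, so $\partial_t\|\chi\|\le g\|\psi\|_\infty^2\|\chi\|$. W.h.p. $\|\chi(0)\|\le Cv$, because $\mathbb E\|V\psi(0)\|^2=V_0^2=O(\varepsilon^2v^2)$. Therefore $\|(H-N)\psi\|\le v^{1+o(1)}$. On the range of $1-P$ we have $|H-N|\ge N/3$, and as forms $H_0\le2(H+N)$. It follows that
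$$
\|\psi^\perp\|\le v^{-1+o(1)},\qquad \|\partial_z\psi^\perp\|\le v^{o(1)},\qquad \|\psi^\perp\|_\infty\le v^{-1/2+o(1)}.
$$

The profile $\tilde f$ satisfies
$$
i\partial_t\tilde f=(\Lambda\hat x+O(\eta^2))\tilde f+g\,e^{it(H_0+\bar V)}U^*(|\psi|^2\psi), \tag{18}
$$
so $\int_J\|\partial_t\tilde f\|\,dt=O(\eta)$. By (17) and Minkowski's inequality, $\|\psi\|_{L^2(J;L^\infty)}\le C_1+o(1)$. By continuity, the assumption holds for all $s\le S$.

*Step 4: averaging.* On a period starting at $t_0$, the function $\psi(t)$ differs from $e^{-it(H_0+\bar V)}\tilde f(t_0)$ by $O(\eta+v^{-1+o(1)})$ in $L^2$. Both are bounded in $L^2(J;L^\infty)$. Integrating (18) therefore gives
$$
\tilde f(t_0+2\pi)=e^{-2\pi i\Lambda\hat x}\tilde f(t_0)-2\pi i\Lambda\kappa\,1_I\mathcal T(\tilde f(t_0))+O(\eta^2+gv^{-1+o(1)}).
$$
By (13) and (14), $1_If(\Lambda t)$ obeys the same recursion. The initial values differ by $O(\eta+\sqrt g)$, since energy comparison gives $\|\varphi_g-h_0\|^2\le Cg$. There are at most $S/\Lambda$ steps, so the errors add up to $O(v^{-c})$. The map $\mathcal T$ is 3-Lipschitz on the unit ball, so they are amplified by at most $e^{3\kappa S}=v^{o(1)}$. Within one period both profiles vary by $O(\eta)$. ∎

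### 3.4 The scattered wave

Under the linear flow, the part $r(s)=(e^{-is\hat x}-e^{-s^2/2})\phi$ of the packet acquires a mass of order one. The next lemma shows that it is nevertheless too dilute to interact.

**Lemma 3.** *W.h.p., $\|\hat x\phi\|\le2$ and $\sup_{s\le S}\|r(s)\|_*+\int_0^S\|r(s)\|_*ds\le L^{-0.395}$.*

*Proof.* For a bounded sequence $\zeta_n$ we claim that
$$
\|\zeta\phi\|_*^4=\mathbf E\big[\bar\zeta_{n_1}\bar\zeta_{n_2}\zeta_{n_3}\zeta_{n_4}\big], \tag{19}
$$
with the following law for the indices. Choose $\theta$ uniformly in $[0,\pi]$. Let $M$ be the symmetric $2\times2$ matrix with diagonal entries $\cos^2\frac\theta2$ and off-diagonal entries $\sin^2\frac\theta2$. Take independent Poisson variables $m_{il}$ of means $NM_{il}$. Then $n_1,n_2$ are the row sums of $(m_{il})$, and $n_3,n_4$ are the column sums.

Indeed, $(\cos\theta)^{\hat n_-}$ acts on two-mode coherent vectors through $M$. Its matrix element between $u_1^{\hat n}\phi\otimes u_2^{\hat n}\phi$ and $w_1^{\hat n}\phi\otimes w_2^{\hat n}\phi$ is $\exp[N\sum M_{il}(\bar u_iw_l-1)]$. This is the generating function of the stated law, so (11) gives (19).

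Each $n_i$ is Poisson of mean $N$. Given $\theta$, each difference $n_i-n_l$ contains an independent Poisson term of mean at least $\frac N4\sin^2\theta$. It therefore takes any given value with probability at most $C/(v\sin\theta)$. Let $\Delta$ be the largest of the numbers $|\mathsf c_{n_in_l}|$, $i\ne l$, and $|\mathsf c_{n_in_i}-1|$. By (7),
$$
\mathbf P(L\Delta>u)\le Ce^{-cu}\qquad(u\le L). \tag{20}
$$

Now take $\zeta_n=e^{-isx_n}-\mathbb Ee^{-isx_n}$. Inclusion–exclusion gives
$$
\mathbb E\big[\bar\zeta_{n_1}\bar\zeta_{n_2}\zeta_{n_3}\zeta_{n_4}\big]
=\prod_ie^{-s^2\mathsf c_{n_in_i}/2}\ \sum_{\mathcal G}\ \prod_{\{i,l\}\in\mathcal G}\big(e^{\pm s^2\mathsf c_{n_in_l}}-1\big),
$$
where $\mathcal G$ runs over graphs on four vertices without isolated vertices. Each such graph has at least two edges. For $\Delta\le1/20$ the expression is therefore at most
$$
C(s^2\Delta)^2e^{-(2-8\Delta)s^2}\le C\Delta^2e^{-s^2}.
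$$
Otherwise it is at most 16, and by (20) this case has probability $O(v^{-c})$. Also, (7) gives $\|r-\zeta\phi\|\le CL^{-1}e^{-s^2/4}+Cv^{-c}$. Hence
$$
\mathbb E\|r(s)\|_*^4\le CL^{-2}e^{-s^2}+Cv^{-c}. \tag{21}
$$

By (7), $\|\hat x\phi\|^2=\sum p_nx_n^2$ has mean $1+o(1)$ and vanishing variance. So w.h.p. $\|\hat x\phi\|\le2$, and then $r$ is 3-Lipschitz. This gives $\sup_{s\le S}\|r\|_*^5\le C\int_0^{S+1}\|r\|_*^4\,ds$. The claim follows from (21) and Markov's inequality. ∎

### 3.5 The depletion equation

We need a decay estimate that tolerates errors and is explicit in $\kappa$. As in the theory of global attraction [14], the idea is that only a finite mass can be radiated. Let $\bar\kappa=\max(\kappa,\kappa_0)$, where $\kappa_0$ is a large absolute constant, and put
$$
S_\kappa=\exp\big(\tfrac12\bar\kappa^2+20\bar\kappa^{5/3}\big).
$$

**Lemma 4.** *Suppose that on an interval starting at $0$,*
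$$
|\alpha|\le1,\qquad |\dot\alpha+i\kappa F|\le3,\qquad |\alpha-\tilde\alpha|\le\delta\le(\bar\kappa S_\kappa)^{-1}.
$$
*Then on that interval $|\alpha(s)|\le2\delta+4\min(1,e^{S_\kappa-s})$.*

*Proof.* We may assume that the interval contains $[0,S_\kappa]$. Suppose that, for some $s_0$ and $M_0$ and all $s\ge s_0$,
$$
|\alpha(s)|\le\delta+2M_0e^{s_0-s}+\kappa\int_{s_0}^se^{-(s-s')^2/2}|\alpha(s')|^3ds'. \tag{22}
$$
Note that $\int_0^\infty e^{u-u^2/2}du<5$. If $\kappa\min\{1,(2\delta+4M_0)^2\}\le\frac1{10}$, a continuity argument gives $|\alpha(s)|\le2\delta+4M_0e^{s_0-s}$. For $\kappa\le\frac1{10}$ we may take $s_0=0$ and $M_0=1$, and we are done.

Let $\kappa>\frac1{10}$ and $m=\bar\kappa^{-2/3}$. We claim that $\int_0^{S_\kappa}|F|^2\le m^6S_\kappa$. Differentiating (3) gives
$$
\partial_s\mathsf M|A_s|^2=2\kappa\,{\rm Im}\big(F\,\overline{\tilde\alpha}\big),\qquad \big|\partial_s\mathsf M|A_s|^2\big|\le2\kappa\delta. \tag{23}
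$$
Thus $\mathsf M|A_{S_\kappa}-1|^2\le9$. The hypotheses also give
$$
|\dot F|\le\kappa|F|+9|\alpha|^2\le(\kappa+9/m)|F|+9m^2.
$$
Extend $F|_{[0,S_\kappa]}$ linearly to zero over two unit intervals. Call the result $F_1$, and put $\hat F_1(x)=\int e^{isx}F_1\,ds$. Then $\mathsf M|\hat F_1|^2\le(3/\kappa+1)^2\le31^2$.

If the claim fails, then $\|\dot F_1\|\le(\bar\kappa+19/m)\|F_1\|$. Jensen's inequality for the probability density $|\hat F_1|^2/\|\hat F_1\|^2$ gives
$$
\mathsf M|\hat F_1|^2\ge\sqrt{2\pi}\,\|F_1\|^2\exp\Big(-\frac{\|\dot F_1\|^2}{2\|F_1\|^2}\Big)\ge m^6S_\kappa\,e^{-(\bar\kappa+19/m)^2/2}.
$$
For large $\kappa_0$ the right side exceeds $31^2$. This contradiction proves the claim.

Consequently some interval $[s_0-\ln\bar\kappa,s_0]\subset[0,S_\kappa]$ has $\int|F|\le2\bar\kappa^{-2}\ln\bar\kappa$. For $s\ge s_0$, the free term in (3) and the integral over $[0,s_0]$ together contribute at most
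$$
e^{-(s-s_0)^2/2}\Big[e^{-\frac12\ln^2\bar\kappa}+\frac{2\ln\bar\kappa}{\bar\kappa}+\bar\kappa\int_{\ln\bar\kappa}^\infty e^{-u^2/2}du\Big]\le2\bar\kappa^{-3/4}e^{s_0-s}.
$$
So (22) holds with $M_0=\bar\kappa^{-3/4}$, which meets the smallness condition. ∎

Consider now the exact solution $a$, and put $\mathsf u=e^{-isx}A_s$. Then $i\partial_s\mathsf u=x\mathsf u+\kappa F$ and $a=\mathsf M\mathsf u$. Differentiation shows that
$$
\mathsf M|\mathsf u|^2=1,\qquad \mathsf M[x|\mathsf u|^2]+\tfrac\kappa2|a|^4=\tfrac\kappa2. \tag{24}
$$
Hence $|a|\le1$, the solution is global, and $|\dot a+i\kappa F|=|\mathsf M[x\mathsf u]|\le1$. Lemma 4 with $\delta=0$ gives exponential decay and $s_{1/2}\le S_\kappa+2$. Letting $s\to\infty$ in (24) gives the identities for $A_\infty$.

For the lower bound on $s_{1/2}$, fix $\theta\in(0,\frac12)$ and put $K=(1-\theta)\kappa$. Let $s$ be the first time at which $1-|a|^2=\mathsf M|\mathsf u-a|^2$ equals $\theta$. We have $|\mathsf u-a|^2\le8+2|A_s-1|^2$, and Plancherel's theorem gives $\int|A_s-1|^2dx\le2\pi\kappa^2s$. Therefore (24) yields
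$$
\kappa\theta\big(1-\tfrac\theta2\big)\le2+K\theta+\mathsf M\big[(x-K)_+|\mathsf u-a|^2\big]\le10+K\theta+6\kappa^2s\,e^{-K^2/2}.
$$
For large $\kappa$ it follows that $s_{1/2}\ge s\ge\kappa^{-2}e^{(1-\theta)^2\kappa^2/2}$. Since $\theta$ is arbitrary, the half-life formula is proved.

### 3.6 Nonlinear stability and proof of Theorem 2

Let $\kappa^2\le\frac1{10}\ln L$, so that $S_\kappa\le L^{0.05+o(1)}$. We work on the events of Lemmas 2 and 3.

Form $F$, $A_s$ and $\tilde\alpha$ from the *true* overlap $\alpha(s)=\langle\phi,f(s)\rangle$. Write
$$
f=f_a+w,\qquad f_a=e^{-is\hat x}A_s(\hat x)\phi=\tilde\alpha\phi+R .
$$
Then $i\partial_sf_a=\hat xf_a+\kappa F\phi$ and
$$
R(s)=r(s)-i\kappa\int_0^sF(s')\,r(s-s')\,ds'.
$$
By Lemma 3, $\|R\|_*\le\delta_1:=L^{-0.39}$.

Put $\delta=L^{-0.32}$, and assume $\|w\|\le\delta/2$ up to the current time. Let $\Pi^\perp$ project on the complement of $\phi$, and put $q=\Pi^\perp f=\Pi^\perp(R+w)$. By (12),
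$$
|\alpha-\tilde\alpha|\le\delta,\qquad \|q\|_*\le2\delta. \tag{25}
$$

The key point is that $\mathcal T(\phi,q,\phi)=0$. This follows from (11), because $B$ fixes $\phi\otimes\phi$ and $q\perp\phi$. Therefore
$$
\mathcal T(f)=F\phi+2|\alpha|^2\mathcal Lq+O(|\alpha|\delta^2+\delta^3),\qquad \mathcal Lh:=\mathcal T(h,\phi,\phi). \tag{26}
$$
The operator $\mathcal L$ is self-adjoint and fixes $\phi$, so $\mathcal L\Pi^\perp$ is self-adjoint too.

Projecting (13) on $\phi$ gives $|\dot\alpha+i\kappa F|\le\|\hat x\phi\|+C\kappa\delta^2\le3$. Thus Lemma 4 applies:
$$
|\alpha(s)|\le2\delta+4\min(1,e^{S_\kappa-s}). \tag{27}
$$
In the equation for $w$, the terms $\hat xw$ and $2\kappa|\alpha|^2\mathcal L\Pi^\perp w$ preserve the norm. Hence (26) and (27) give
$$
\|w\|\le C\kappa\int_0^s\big(|\alpha|^2\delta_1+|\alpha|\delta^2+\delta^3\big)ds'\le C\kappa\big(S_\kappa\delta_1+S_\kappa\delta^2+S\delta^3\big)\le L^{-0.34+o(1)}.
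$$
This improves the assumption on $w$, which therefore holds on $[0,S]$. Lemma 2, (12) and (25) now show that, uniformly on $[0,S]$,
$$
n_0(t)=|\alpha(s)|^2+o(1). \tag{28}
$$

Now fix $\kappa$. By (25) and Gronwall's inequality, $\alpha\to a$ on compact intervals. The bound (27) makes the convergence uniform on $[0,S]$. Since $S\delta^3\to0$, it also gives $\int_0^S\big||\alpha|^2\alpha-|a|^2a\big|\,ds\to0$. We may thus replace $\alpha$ by $a$ in (28) and in $A_s$. This proves (6) and completes Theorem 2. ∎

### 3.7 Proof of Theorem 1

If $\tau>0$, then $s\sim\tau\sqrt L\gg S_\kappa$, and (27) and (28) give $n_0\to0$.

Let $\psi_n$ be the Hermite coefficients of $\psi$. Under $Q_t$, the law of $|\gamma|^2$ is the mixture of ${\rm Gamma}(n+1)$ laws with weights $|\psi_n|^2$. By (14) and Lemma 2, $\rho\to1$ and $\int\rho^2dQ_t\to1$. Hence $\int|\rho^2-1|\,dQ_t\to0$.

For $j\ge1$, integration in polar coordinates gives
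$$
\int e^{-ij\vartheta}dQ_t=(-i)^j\sum_n\frac{(n+j/2)!}{\sqrt{n!\,(n+j)!}}\,\bar\psi_n\psi_{n+j}.
$$
The factorial ratio is at most one and tends to one.

Put $s_1=\min(s,L^{0.055})$ and $A=A_{s_1}$. By (27), $\sup_x|A_s-A|\to0$. We can write $A(x)=\int e^{is'x}\nu(ds')$. The measure $\nu$ is random, but $|\nu|$ is dominated by a *deterministic* measure: a unit mass at $0$ plus $\kappa\,ds'$ on $[0,s_1]$. Its total mass is at most $L^{0.06}$. In particular $|A|\le L^{0.06}$ and $|A'|\le L^{0.12}$.

Now $x_{n+j}-x_n=y_n/\sqrt L$ and $\sum|\sqrt{p_np_{n+j}}-p_n|=O(1/v)$. Lemma 2 and Section 3.6 therefore give
$$
\int e^{-ij(\vartheta-t)}dQ_t=\iint Z(s''-s')\,\bar\nu(ds')\,\nu(ds'')+o(1),\qquad
Z(u)=\sum_np_ne^{iux_n-i\varepsilon ty_n}. \tag{29}
$$

Put $Z_0=\sum p_n\exp(-\frac12\varepsilon^2t^2\,{\rm Var}\,y_n)$, which tends to $e^{-\Gamma_j\tau^2}$ by (8). Expand $\mathbb E|Z(u)-Z_0e^{-u^2/2}|^2$ into Gaussian characteristic functions. The expression would vanish if ${\rm Var}\,x_n$ were $1$ and all covariances other than the variances were $0$. Since $e^{-p}$ is 1-Lipschitz for $p\ge0$, (7) and (8) give
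$$
\mathbb E\big|Z(u)-Z_0e^{-u^2/2}\big|^2\le C\big(u^2L^{-1}+|u|L^{-1/2}+v^{-1/2}\big).
$$
For $|u|\le L^{0.055}$ this is $O(L^{-0.44})$. Integrating against the dominating measure, we may replace $Z(u)$ by $Z_0e^{-u^2/2}$ in (29), with an error of mean size $O(L^{0.12-0.22})$.

What remains is $Z_0\,\mathsf M|A|^2$. By (23), $\mathsf M|A|^2=1+O(\kappa s_1\delta)=1+o(1)$. Every Fourier coefficient thus converges to that of $\mathcal P_\tau$, which proves weak convergence. The cases $j=1,2$, together with $\int|\rho^2-1|\,dQ_t\to0$, give (5).

For $\tau'>\tau$, the law $\mathcal P_{\tau'}$ is the convolution of $\mathcal P_\tau$ with a probability law. By Jensen's inequality its entropy cannot be smaller (we assign $-\infty$ to laws without a density). Finally,
$$
\Gamma_j\ge2e^{-b^2/2}\sum_{l=1}^j\frac1{2l-1}\ge e^{-b^2/2}\ln(2j+1).
$$
The density of $\mathcal P_\tau$ therefore tends uniformly to $1/(2\pi)$, and its entropy tends to $\ln2\pi$. ∎

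### 3.8 Proof of Theorem 3

To break up, the condensate must deposit its interaction energy in levels with large shifts. We show that there are too few such levels.

Put $K=10\sqrt{\ln L}$ and $\mathcal A=\{n:|n-N|\le vL^2,\ x_n>K\}$. In this window ${\rm Var}\,x_n\le2$ by (7). So $\mathbb E|\mathcal A|\le3vL^{-23}$, and w.h.p. $|\mathcal A|\le vL^{-22}$.

Let $h$ have Hermite coefficients supported in $\mathcal A$. Only quadruples with $n_1+n_2=n_3+n_4$ contribute to $\|h\|_*^4$. Lemma 1, with Hölder's and Young's inequalities, gives
$$
\|h\|_*^4\le CLv^{-1}\|h\|_{\ell^1}^2\|h\|^2\le CL^{-21}\|h\|^4.
$$
By (12), $\|1_{\mathcal A}\mathcal T(f)\|\le L^{-5}$. Also $\|1_{\mathcal A}\phi\|^2\le C|\mathcal A|/v$. Equation (13) then gives $\|1_{\mathcal A}f(s)\|\le CL^{-4}$ for $s\le S$.

By (14), the mass in $|n-N|>vL^2$ is at most $CL^{-3}$. Since $\|\hat x\|\le CL^{3/2}$, we obtain $\langle f,\hat xf\rangle\le K+1$. The initial energy is $\kappa/2+o(1)$, so its conservation implies
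$$
1-\|f\|_*^4\le2(K+2)/\kappa.
$$

Now $B\le\Pi_0+\frac12(1-\Pi_0)$. With $\Phi=f\otimes f$, it follows that $\|(1-\Pi_0)\Phi\|^2\le4(K+2)/\kappa$. Using (14) once more,
$$
N-|\langle f,\hat af\rangle|^2=\langle\Phi,\hat n_-\Phi\rangle\le\|(1-\Pi_0)\Phi\|\,\|(\hat n_1+\hat n_2)\Phi\|\le CN\sqrt{K/\kappa}.
$$
By Lemma 2, $|\langle\psi,\hat a\psi\rangle|$ and $|\langle f,\hat af\rangle|$ differ by $O(v^{1-c})$. Since $\langle z\rangle^2+\langle k\rangle^2=2|\langle\hat a\rangle|^2$ and $S/\Lambda=L^{1/10}/\varepsilon$, the theorem follows. ∎

## 4 Conclusions

For weak short-range disorder, the relaxation of an interacting oscillating condensate follows from the GP equation alone, with no added noise or random-phase assumption. The condensate decays according to the depletion equation. The cloud then spreads over the energy shell with increasing entropy and the damping law (5). Both steps occur when $g$ is below a small multiple of $\sqrt{(D/v)\ln v\ln\ln v}$. Above a large multiple, within the range (2), the oscillation survives on the same time scale.

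The results are asymptotic, and the convergence we prove is only logarithmic in $v$. The simulation of Ref. [3] has $\varepsilon\approx0.3$ and a Thomas–Fermi condensate with $\mu=200$, which lie outside (2). Our theorems neither reproduce nor contradict that run. Its waveaction spectrum and entropy are built from the hydrodynamic kinetic energy, and differ from the occupations and entropy studied here. Whether collisions bring the relaxed gas to a Rayleigh–Jeans distribution at much later times remains open.
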